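\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{defi}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{convention}{Convention}

\newcommand{\Ei}{\mathbb{E}_\infty}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\SW}{\mathbb{SW}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\CP}{\mathbb{CP}^\infty}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\Pb}{\overline{P}}
\newcommand{\Zc}{\Z_p^{cyc}}
\newcommand{\THH}{\mathit{THH}}
\newcommand{\TC}{\mathit{TC}}
\newcommand{\TP}{\mathit{TP}}
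\newcommand{\MUP}{\mathit{MUP}}
\DeclareMathOperator{\fib}{fib}

\title{Strictly Commutative Complex Orientations of\\ Topological Periodic Cyclic Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct $\Ei$-ring maps $MU\to \TC^-(R;\Z_p)$ and $\MUP\to\TP(R;\Z_p)$ for every perfectoid ring $R$, and hence for every quasiregular semiperfectoid ring, at all primes. They are twisted forms of the $\chi_y$-genus. The construction combines Rezk's logarithm with the almost purity theorem.
\end{abstract}

\section{Introduction}

A complex orientation of a ring spectrum is a coordinate on its formal group, and every ring spectrum with homotopy in even degrees has one. Since the work of Bhatt, Morrow and Scholze \cite{BMS2}, $p$-adic Hodge theory has been a major source of such spectra. If $R$ is a perfectoid ring, then the $p$-complete spectra
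$$\TC^-(R)=\THH(R)^{h\T},\qquad \TP(R)=\THH(R)^{t\T}$$
are even, and their $\pi_0$ is Fontaine's ring $A_{\inf}(R)$. Evenness persists for quasiregular semiperfectoid rings, and Nygaard-completed prismatic cohomology is recovered from these by descent. The formal groups and homotopy commutative orientations arising in this area have been studied by Morava \cite{Morava}, Angelini-Knoll \cite{AK} and Manam \cite{Manam}.

Both $\TC^-(R)$ and $\TP(R)$ are $\Ei$-rings, so one may ask for an orientation which is an $\Ei$-map. Evenness yields $\mathbb{E}_2$-maps \cite{CM}, but $\Ei$-orientations are much harder to come by. We recall the main known results.

Ando \cite{Ando} found a necessary condition, the norm coherence of the coordinate. Norm coherent coordinates on Lubin--Tate spectra were constructed by Ando, Zhu \cite{Zhu} and Rezk \cite{RezkCofree}. Joachim \cite{Joachim} showed that the Todd orientation of K-theory is $\Ei$, and Hopkins and Lawson \cite{HL} built an obstruction tower which shows that Ando's condition suffices at height one. At height two, Absmeier \cite{Absmeier} applied the method of Ando, Hopkins and Rezk \cite{AHR} to $Tmf_1(N)$ with $N$-th roots of unity adjoined. Balderrama \cite{Balderrama} treated Lubin--Tate spectra of height two. Senger \cite{Senger} proved that Ando's condition suffices for even Landweber exact rings of height at most two, and oriented $tmf_1(N)$ without roots of unity. Burklund, Schlank and Yuan \cite{BSY} oriented the Lubin--Tate spectra of algebraically closed fields. Finally, Carmeli and Luecke \cite{CL} showed how an $\Ei$-orientation of a ring $X$ produces new ones on the Tate construction $X^{t\T}$ for the \emph{trivial} circle action.

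None of these results covers $\TP(R)$ for a general perfectoid ring. This spectrum is not Landweber exact. Its formal group has infinite height at every closed point, so there is no finite height at which to stop the Hopkins--Lawson tower. The circle action on $\THH(R)$ is not trivial. Nevertheless we prove the following.

\begin{theo}\label{main}
Let $p$ be any prime and let $R$ be a perfectoid ring, or any $\Ei$-algebra over one, for example a quasiregular semiperfectoid ring. Then there exist maps of $\Ei$-rings
$$\MUP\longrightarrow \TP(R)\qquad\text{and}\qquad MU\longrightarrow \TC^-(R).$$
In particular $\THH(R)$ is a $\T$-equivariant $\Ei$-algebra over $MU$, where $\T$ acts trivially on $MU$.
\end{theo}

\begin{remark}
If $R$ has characteristic $p$, or is an algebra over $\Zc=\Z_p[\mu_{p^\infty}]^\wedge_p$, then the trace provides an equivariant map to $\THH(R)$ from $H\Z_p$ or from $ku_p$. In these cases the theorem follows from \cite{Joachim} and \cite{CL}. For a ring such as $\Z_p[p^{1/p^\infty}]^\wedge_p$ the Todd orientation does not descend from the cyclotomic tower, even after correction by a K-theoretic unit (Remark \ref{todd}). We show that the $\chi_y$-genus does.
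\end{remark}

\subsection{Outline of the Work}
Section 2 contains the algebra. We pass from $R$ to its cyclotomic cover $R_\infty$, on which a dense subgroup $G\subset\Z_p^\times$ acts. By almost purity the ideal $\m$ of topologically nilpotent elements of $R_\infty^\flat$ has no higher $G$-cohomology. In Section 3 we construct a ring spectrum $\cK$ with circle action which maps to $\THH(R_\infty)$, and whose homotopy fixed points agree in nonnegative degrees with a $K(1)$-local ring.

In Section 4 we reduce Theorem \ref{main} to the vanishing of a map
$$D\colon ku\longrightarrow \Sigma gl_1\TC^-(R),\qquad V\longmapsto S^{V\otimes L-V},$$
where $L$ is the standard character of the circle. This step uses the Euler orientation of Carmeli and Luecke \cite{CL}, which refines a construction of Ando, French and Ganter \cite{AFG}. The advantage of $D$ over the $J$-homomorphism is that its K-theoretic model vanishes \emph{canonically}, and hence $G$-equivariantly, modulo $\m$. It therefore takes values in a spectrum of units relative to $\m$. In Section 5 we compute this spectrum with Rezk's logarithm, as in \cite{AHR} and \cite{Absmeier}, and show that the equivariant obstruction group is zero.

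Section 6 finishes the proof and identifies the resulting coordinates. Over $R_\infty$ they have the form
$$x=w\cdot\frac{1-\cL}{1-q\cL},\qquad w\in 1+W(\m)[[1-\cL]].$$
Here $\cL$ is the K-theory class of the tautological line bundle and $q\in A_{\inf}(R_\infty)$ is the image of $L$. Up to the factor $w$ this is the coordinate of the $\chi_y$-genus with $y=-q$, so we call such coordinates \emph{of $\chi_y$-type}. The same notion makes sense modulo $p$, that is, over $R^\flat=\pi_0\TP(R)/p$ (Definition \ref{chiy}). We obtain an analogue of Ando's theorem for Lubin--Tate spectra.

\begin{theo}\label{classification}
Let $R$ be a $p$-torsion free perfectoid ring. The formal group of $\TP(R)$ has coordinates of $\chi_y$-type modulo $p$. Each of them lifts to exactly one coordinate of $\chi_y$-type which comes from an $\Ei$-map $\MUP\to\TP(R)$.
\end{theo}

\subsection{Notations and Conventions}
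We work with $\infty$-categories, and all group actions are Borel actions. The circle group is $\T$. A spectrum is \emph{even} if its odd homotopy groups vanish. If $Y$ is even then so is $Y^{h\T}$, for any action; in particular $Y^1(\CP)=0$.

The spectra $\THH$, $\TC^-$, $\TP$, $\TC$, spherical group rings and tensor products of ring spectra are $p$-completed. We put $tc=\tau_{\geq0}\TC$. There is a natural $\T$-equivariant $\Ei$-map $tc\to\THH$, with trivial action on the source.

By $ku$ we mean integral connective K-theory, which only occurs as the source of maps and carries no group action. The ring spectra $ku_p$ and $KU_p$ will carry an action of $G$. The spectrum $\MUP$ is the Thom spectrum of $J\colon ku\to pic\,\Sph$. We write $\varphi$ for the Frobenius of Witt vectors.

\section{Perfectoid Rings}

\subsection{Generalities}
A ring $R$ is perfectoid if and only if $R=W(R^\flat)/\xi$, where $\xi=[\varpi]+pc$ with $c$ a unit and $R^\flat$ is a perfect, $\varpi$-adically complete $\F_p$-algebra (\cite{BS}, Theorem 3.10). We write $\theta\colon W(R^\flat)\to R$ for the quotient map. The ring $R$ is $p$-torsion free if and only if $\varpi$ is a nonzerodivisor.

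\begin{lemma}\label{torsionfree}
Every perfectoid ring receives a map from a $p$-torsion free one.
\end{lemma}
\begin{proof}
Let $Q$ be the $z$-adic completion of $R^\flat[z^{1/p^\infty}]$. The ring $W(Q)/([z]+pc)$ is perfectoid and $p$-torsion free, and it maps to $R$ by $z\mapsto\varpi$.
\end{proof}

\begin{convention}
From now on $R$ is a $p$-torsion free perfectoid ring. By Lemma \ref{torsionfree} it suffices to prove Theorem \ref{main} in this case.
\end{convention}

\subsection{The Cyclotomic Tower}
The Tate ring $R[1/p]$ is perfectoid (\cite{BMS1}, Lemma 3.21). Let $R_\infty$ be the $p$-completed union of the rings of power bounded elements in $R[1/p]\otimes_{\mathbb{Q}_p}\mathbb{Q}_p(\mu_{p^n})$. It is a $\Zc$-algebra with a compatible action of $\Gamma=\Z_p^\times$. We use the almost purity theorem in the following standard form.

\begin{prop}[\cite{Scholze}, \cite{KL}; see also \cite{Diamonds}, Section 8]\label{purity}
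The ring $R_\infty$ is perfectoid and $p$-torsion free. The invariants $(R_\infty^\flat)^\Gamma$ are the power bounded elements of $R^\flat[1/\varpi]$. For every open subgroup $\Gamma'\subset\Gamma$ and every $j>0$, the group $H^j_{cts}(\Gamma',R_\infty^\flat)$ is killed by $\varpi^{1/p^n}$ for all $n$.
\end{prop}

We set
\begin{align*}
P_0&=R^\flat, & \m_0&=\textstyle\bigcup_n\varpi^{1/p^n}P_0, & \Pb_0&=P_0/\m_0,\\
P&=R_\infty^\flat, & \m&=\textstyle\bigcup_n\varpi^{1/p^n}P, & \Pb&=P/\m.
\end{align*}
The rings $\Pb_0$ and $\Pb$ are perfect quotients of $R$ and $R_\infty$. Let $W(\m)$ be the kernel of $W(P)\to W(\Pb)$, and define $W(\m_0)$ likewise. The group $W(\m)$ is $p$-complete and $p$-torsion free, $W(\m)/p=\m$, and $\varphi$ acts bijectively on it. The ideals $\m_0$ and $\m$ consist of all topologically nilpotent elements of $P_0[1/\varpi]$ and $P[1/\varpi]$, so $\m^\Gamma=\m_0$.

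Let $G=\Delta\times\gamma^{\Z}\subset\Gamma$, where $\Delta$ is the torsion subgroup and $\gamma=1+p$ (or $\gamma=5$ if $p=2$). We regard $G$ as a discrete group. A $G$-module $M$ is \emph{acyclic} if $H^j(G,M)=0$ for all $j>0$. We write $M(i)$ for the $i$-th Tate twist.

\begin{lemma}\label{acyclic}
The $G$-modules $W(\m)(i)$ for $i\in\Z$, $1+\m$ and $1+W(\m)$ are acyclic. Moreover $W(\m)^G=W(\m_0)$.
\end{lemma}
\begin{proof}
On discrete $p$-torsion $\Gamma$-modules, the cohomology of $G$ and of $\gamma^\Z$ agrees with the continuous cohomology of their closures. The same then holds for $P=\lim P/\varpi^n$. If $p=2$ then $P(i)=P$. If $p$ is odd then $P(i)=P$ as a $\gamma^\Z$-module and $\Delta$ has order prime to $p$. In both cases Proposition \ref{purity} shows that $\m_0$ kills $H^j(G,P(i))$ for $j>0$.

Now $\m(i)$ is a sequential colimit of copies of $P(i)$ along multiplication by elements of $\m_0$. The cohomology of $G$ commutes with filtered colimits, because $BG$ has a model with finite skeleta. Hence $\m(i)$ is acyclic.

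Acyclicity is preserved by extensions and by cokernels of injections. A module with a complete decreasing filtration whose graded pieces are acyclic is acyclic. This applies to $W(\m)(i)$ and to $1+pW(\m)$, whose $p$-adic filtrations have graded pieces $\m(i)$ and $\m$. For $a=\varpi^{1/p^n}$ it also applies to $1+a\m$, which has graded pieces $a^j\m/a^{j+1}\m$. The group $1+\m$ is the union of the groups $1+a\m$, and
\begin{equation}\label{teich}
1+W(\m)=[1+\m]\times(1+pW(\m)).
\end{equation}
This proves the first assertion. The second holds because $G$ is dense in $\Gamma$.
\end{proof}

\subsection{The Logarithm and the Norm Operator}

\begin{lemma}\label{logalg}
\begin{enumerate}
\item For $j\geq0$ the operator $1-p^j\varphi$ is bijective on $W(\m)$.
\item The map $a\mapsto\frac1p\log\big(a^p/\varphi(a)\big)$ sends $1+W(\m)$ onto $W(\m)$. Its kernel is $[1+\m]$.
\end{enumerate}
\end{lemma}
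\begin{proof}
It suffices to check (1) modulo $p$. There the operator is the identity for $j>0$, and it is $a\mapsto a-a^p$ for $j=0$. The latter has inverse $a\mapsto\sum_{n\geq0} a^{p^n}$ on $\m$.

The map in (2) kills the first factor of (\ref{teich}). On the second factor it equals $(p-\varphi)\circ\frac1p\log$, and $p-\varphi$ is bijective on $W(\m)$. The map $\log\colon1+pW(\m)\to pW(\m)$ is the identity on the graded pieces of the $p$-adic filtrations, except that for $p=2$ it is $a\mapsto a+a^2$ on the first piece. So it is bijective as well.
\end{proof}

Let $\cL$ be a variable, and let $\varphi$ act on $W(P)[[1-\cL]]$ through the coefficients. Coleman's norm operator \cite{Coleman} is defined by
$$(\cN w)(\cL^p)=\prod_{\zeta^p=1}w(\zeta\cL).$$
It satisfies $\cN w\equiv\varphi w \pmod p$, and $\cN(1+p^jh)\equiv1\pmod{p^{j+1}}$ for $j\geq1$. Put
$$U_j=1+p^jW(\m)[[1-\cL]],\qquad U=U_0,\qquad U^{coh}=\{w\in U : \cN w=\varphi w\}.$$
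The next lemma is Coleman's argument. Its relation to Ando's theorem is explained in \cite{Zhao}.

\begin{lemma}\label{coleman}
Reduction modulo $p$ is an isomorphism $U^{coh}\to1+\m[[1-\cL]]$.
\end{lemma}
\begin{proof}
The homomorphism $w\mapsto\cN w/\varphi w$ commutes with reduction to $W(\Pb)$, so it maps $U$ into $U_1$. For $j\geq1$ it induces the bijection $-\varphi$ on $U_j/U_{j+1}=\m[[1-\cL]]$. It is therefore bijective on $U_1$, and its kernel maps isomorphically to $U/U_1$.
\end{proof}

\section{Topological Hochschild Homology}

\subsection{Generalities}

\begin{prop}[\cite{BMS2}, Theorem 6.1, Propositions 6.2 and 6.3]\label{bms}
For every perfectoid ring $S$ there are a generator $\xi$ of $\ker\theta$ and isomorphisms
$$\pi_*\TC^-(S)=W(S^\flat)[u,v]/(uv-\xi),\qquad\pi_*\TP(S)=W(S^\flat)[\sigma^{\pm1}],$$
with $|u|=|\sigma|=2$ and $|v|=-2$. The homotopy fixed point filtration on $\pi_0$ is the $\xi$-adic one. The canonical map and the Frobenius $\TC^-(S)\to\TP(S)$ send $au^i$ to $a\xi^i\sigma^i$ and to $\varphi(a)\sigma^i$. A map of perfectoid rings sends $u$ to a generator of $\pi_2$.
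\end{prop}

In particular the Frobenius is an equivalence of $\Ei$-rings
\begin{equation}\label{frobenius}
\tau_{\geq0}\TC^-(S)\xrightarrow{\ \simeq\ }\tau_{\geq0}\TP(S).
\end{equation}

For a perfect $\F_p$-algebra $Q$, let $\SW(Q)$ be its ring of spherical Witt vectors (\cite{Lurie}, Example 5.2.7). As a spectrum it is a $p$-completed sum of copies of $\Sph$, and $\pi_0\SW(Q)=W(Q)$. The space of $\Ei$-maps from $\SW(Q)$ to a connective $p$-complete ring $X$ is the discrete set of ring maps $Q\to\pi_0X/p$. The collapse map $\THH(\SW(Q))\to\SW(Q)$ is an equivalence, since $HH(Q/\F_p)=Q$. As $tc(\F_p)=H\Z_p$, we obtain a natural $\T$-equivariant $\Ei$-map
\begin{equation}\label{charp}
HW(Q)=tc(\F_p)\otimes\THH(\SW(Q))\longrightarrow\THH(Q).
\end{equation}

\subsection{The Bott Element}
Let $\Lambda=\mu_{p^\infty}\subset(\Zc)^\times$, and choose a generator $\epsilon=(1,\zeta_p,\zeta_{p^2},\dots)$ of its Tate module. Put
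$$\mu=[\epsilon]-1,\qquad\mu_1=[\epsilon^{1/p}]-1.$$
Then $\mu/\mu_1$ generates $\ker\theta$, both for $\Zc$ and for $R_\infty$. In particular $\mu$ is a nonzerodivisor in $W(P)$ and in $W(P)/p$, and $W(P)$ is $\mu$-adically complete.

The cyclotomic trace is an $\Ei$-map \cite{BGT}. It gives an $\Ei$-map
$$\Sph[B\Lambda]\longrightarrow K(\Sph[\Lambda])^\wedge_p\longrightarrow tc(\Sph[\Lambda]),$$
natural in the abelian group $\Lambda$. Its composite with the map to $\THH(\Sph[\Lambda])$ is the inclusion of the constant loops in the free loop space of $B\Lambda$ \cite{BHM}. Therefore, forgetting the circle action,
\begin{equation}\label{loops}
\Sph[\Lambda]\otimes\Sph[B\Lambda]\xrightarrow{\ \simeq\ }\THH(\Sph[\Lambda]).
\end{equation}
The element $\epsilon$ defines the Bott element $\beta\in\pi_2\Sph[B\Lambda]$. By Snaith's theorem \cite{Snaith}, the $p$-completion of $\Sph[B\Lambda][\beta^{-1}]$ is $KU_p$. This gives $KU_p$ and its connective cover $ku_p$ an action of $G$, with $\pi_{2i}KU_p=\Z_p(i)$.

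We need Hesselholt's calculation of the image of $\beta$ in $\pi_2\TC^-(\Zc)$:
\begin{equation}\label{bott}
\beta=bu,\qquad b=\mu_1\cdot(\text{unit}).
\end{equation}
See \cite{Hesselholt} and the proof of Bott periodicity in \cite{HN}. The formula is stated there for $\mathcal{O}_{\mathbb{C}_p}$. It holds for $\Zc$ as well, because a Witt vector over $\mathrm{Frac}\,(\Zc)^\flat$ is integral if it becomes integral over $\mathbb{C}_p^\flat$.

\begin{lemma}\label{kumap}
There is a $G$-equivariant map of $\Ei$-$\Sph[B\Lambda]$-algebras $ku_p\to tc(\Zc)$.
\end{lemma}
\begin{proof}
This is well known, but we include the argument. It suffices to show that $\beta\colon\pi_j\TC(\Zc)\to\pi_{j+2}\TC(\Zc)$ is bijective for $j\geq0$. Then $tc(\Zc)[\beta^{-1}]$ is $p$-complete, receives a map from $KU_p$, and has connective cover $tc(\Zc)$.

Let $O=(\Zc)^\flat$. For $i\geq0$ the groups $\pi_{2i}\TC$ and $\pi_{2i-1}\TC$ are the kernel and cokernel of the complex
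$$C_i=\big(\varphi-\xi^i\colon W(O)\to W(O)\big).$$
In particular $\varphi(b)=\xi b$, so $\xi\equiv b^{p-1}$ modulo $p$. Multiplication by $\beta$ is the map $(b,\varphi(b))\colon C_i\to C_{i+1}$. Modulo $p$ it is injective, with cokernel
$$O/b\longrightarrow O/b^p,\qquad a\longmapsto a^p-b^{(i+1)(p-1)}a.$$
For $i\geq1$ this is the Frobenius, which is bijective. This settles all $j\geq1$. Finally $\pi_0=\Z_p$. If $\varphi(a)=\xi a$, then $a/b\in W(\mathrm{Frac}\,O)$ is fixed by $\varphi$, so $\pi_2=\Z_p\beta$.
\end{proof}

\subsection{A K-Theoretic Model}
The following construction is in the spirit of the comparison between $ku$ and $q$-de Rham cohomology due to Nikolaus and Devalapurkar (see the introduction of \cite{DR}). We do not use their results.

Let $\widetilde\Lambda=\lim_{a\mapsto a^p}\Lambda=\epsilon^{\mathbb{Q}_p}$, regarded as a discrete group. It is uniquely $p$-divisible, so $\Sph[\widetilde\Lambda]=\SW(\F_p[\widetilde\Lambda])$, and it maps to $P^\times$. Define
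$$\A=\SW(P)\otimes_{\Sph[\widetilde\Lambda]}\Sph[\Lambda]=\SW(P)\otimes_{\Sph[\epsilon^{\Z_p}]}\Sph.$$
The natural map
\begin{equation}\label{Amodule}
\SW(P)/\mu=\SW(P)\otimes_{\Sph[\epsilon^{\Z}]}\Sph\longrightarrow\A
\end{equation}
is an equivalence. Indeed, after tensoring with $\F_p$ it is the map from $P/(\epsilon-1)$ to its homotopy orbits under $\Z_p/\Z$. This group acts trivially on $P/(\epsilon-1)$ and is uniquely $p$-divisible.

The map $\theta$ and the map $\Lambda\to R_\infty^\times$ define a map $\A\to R_\infty$. Since $\widetilde\Lambda$ maps to $1$ in $\Pb$, reduction modulo $\m$ and the augmentation of $\Sph[\Lambda]$ define a map $\A\to\SW(\Pb)$. No choices are involved, because the relevant mapping spaces are discrete. We obtain a $G$-equivariant map of commutative squares
$$\vcenter{\xymatrix{\Sph[\Lambda]\ar[r]\ar[d]&\Zc\ar[d]\\ \A\ar[r]&R_\infty}}
\qquad\longrightarrow\qquad
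\vcenter{\xymatrix{\Sph^\wedge_p\ar[r]\ar[d]&\F_p\ar[d]\\ \SW(\Pb)\ar[r]&\Pb}}$$
which on the upper left corners is induced by $\Lambda\to1$. Now set
$$\cK=ku_p\otimes_{\Sph[B\Lambda]}\THH(\A),$$
where $\T$ acts trivially on $ku_p$ and on $\Sph[B\Lambda]$. Lemma \ref{kumap}, together with the naturality of $\Sph[B\Lambda]\to tc(\Sph[\Lambda])$ and of $tc\to\THH$, gives a commutative square of $\Ei$-rings with $\T\times G$-action
\begin{equation}\label{square}
\vcenter{\xymatrix{\cK\ar[r]\ar[d]&\THH(R_\infty)\ar[d]\\ HW(\Pb)\ar[r]&\THH(\Pb)}}
\end{equation}
whose lower map is (\ref{charp}). Both $ku_p$ and $\SW(P)\simeq\THH(\SW(P))$ map equivariantly to $\cK$, and both have trivial circle action.

\begin{prop}\label{model}
The natural $G$-equivariant maps
$$ku_p\otimes\A\longrightarrow\cK\qquad\text{and}\qquad ku_p\otimes\SW(P)\longrightarrow\tau_{\geq0}(\cK^{h\T})$$
are equivalences. In the first one we forget the circle action.
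\end{prop}
\begin{proof}
We have $\THH(\A)=\SW(P)\otimes_{\Sph[\widetilde\Lambda]}\THH(\Sph[\Lambda])$, so the first claim follows from (\ref{loops}). By (\ref{Amodule}) we get $\pi_*\cK=(W(P)/\mu)[\beta]$. In particular $\cK$ is even.

Let $t\in\pi_{-2}ku_p^{h\T}$ be a complex orientation. The homotopy fixed point spectral sequence for $\cK$ collapses. For $i\geq0$ it gives $\pi_{2i}\cK^{h\T}$ a complete filtration with graded pieces $(W(P)/\mu)\cdot\beta^i(\beta t)^j$, $j\geq0$. The element $\mu\in\pi_0\cK^{h\T}$ has filtration at least one, so
$$\mu\equiv a\beta t\quad\text{modulo filtration two}$$
for some $a\in W(P)$. If $a$ is a unit, then $W(P)\beta^i$ with its $\mu$-adic filtration maps isomorphically to $\pi_{2i}\cK^{h\T}$, and we are done.

To see that $a$ is a unit we map to $\TC^-(R_\infty)$. The induced endomorphism of $W(P)$ is compatible with $\theta$, so it is the identity. The class $t$ maps to a unit multiple of $v$. By (\ref{bott}) the class $\beta t$ maps to $c\mu$ for a unit $c$. Hence $\mu(1-ac)\in(\ker\theta)^2$, and so $\mu_1(1-ac)\in\ker\theta$. Since $\theta(\mu_1)=\zeta_p-1$ is a nonzerodivisor in $R_\infty$, we get $\theta(ac)=1$. Thus $a$ is a unit.
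\end{proof}

\section{Generalities on $\Ei$-Orientations}

\subsection{Thom Spectra and Units}
For an $\Ei$-ring $X$, the $\Ei$-maps $\MUP\to X$ correspond to the null homotopies of the composite $ku\xrightarrow{J}pic\,\Sph\to pic\,X$ (see \cite{AHR}, \cite{ACB}). Equivalently, they correspond to symmetric monoidal trivializations of the functor $V\mapsto X\otimes S^V$ on the topological groupoid of finite dimensional complex vector spaces.

The Euler class of the tautological line bundle is then a coordinate $x\in\widetilde X^0(\CP)$. If the set of homotopy classes of such maps is nonempty, it is a torsor for $[ku,gl_1X]$. An element of this group multiplies $x$ by its restriction along the map $\Sigma^\infty_+\CP\to ku$ classifying the tautological bundle.

\subsection{The Rotation Class}
Let $L$ be the standard character of $\T$. The symmetric monoidal functors $V\mapsto S^V$ and $V\mapsto S^{V\otimes L}$ define maps $J,J_L\colon ku\to(pic\,\Sph)^{h\T}$. They agree once we forget the circle action, so $J_L-J$ lifts to the spectrum $F(B\T,pic\,\Sph)$ of pointed maps. Since $F(B\T,H\Z)$ has homotopy only in degrees at most $-2$, the difference lifts uniquely to
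$$F(B\T,\Sigma gl_1\Sph)=\fib\big((\Sigma gl_1\Sph)^{h\T}\to\Sigma gl_1\Sph\big).$$

Let $X$ be an even $\Ei$-ring with $\T$-action. Then $(gl_1X)^{h\T}$ is even, with connective cover $gl_1(X^{h\T})$. So the connective cover of $(\Sigma gl_1X)^{h\T}$ is $\Sigma gl_1(X^{h\T})$. Pushing forward along the unit of $X$ gives maps
\begin{equation}\label{rotation}
\widetilde D_X\colon ku\longrightarrow\Sigma\fib\big(gl_1(X^{h\T})\to gl_1X\big),\qquad D_X\colon ku\longrightarrow\Sigma gl_1(X^{h\T}).
\end{equation}
The first lifts the second, and both are natural in $X$.

Write $\cL\in ku_p^0(\CP)$ for the class of the tautological line bundle. We use the Thom classes in $ku_p$ with Euler class $e(\cL)=(1-\cL)/\beta$. The next result is the argument of \cite{CL}, Section 3, for a circle action which need not be trivial.

\begin{prop}\label{euler}
Let $X$ be an even $\Ei$-ring with $\T$-action.
\begin{enumerate}
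\item A null homotopy of $D_X$ determines an $\Ei$-map $\MUP\to X^{t\T}$, naturally in $X$.
\item Suppose that $X$ receives an equivariant ring map from $ku_p$. Suppose that over $\CP$ the null homotopy is $w$ times the one given by the Thom classes of $\cL$ and $\cL\otimes L$, for a unit $w\in(X^{h\T})^0(\CP)$. Then the resulting coordinate is $w\cdot e(\cL)/e(\cL\otimes L)$.
\end{enumerate}
\end{prop}
\begin{proof}
A null homotopy of $D_X$ gives a symmetric monoidal equivalence $X\otimes S^V\simeq X\otimes S^{V\otimes L}$ of functors to $X$-modules with $\T$-action. The zero sections $S^0\to S^{V\otimes L}$ form a symmetric monoidal transformation. Applying the lax symmetric monoidal functor $(-)^{t\T}$ \cite{NS}, we get symmetric monoidal transformations
$$X^{t\T}\otimes S^V\simeq(X\otimes S^{V\otimes L})^{t\T}\longleftarrow X^{t\T}.$$
The cofiber of the zero section is built from finitely many free $\T$-cells, so the right hand map is an equivalence. This proves (1).

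Under the Thom isomorphisms, the zero sections of $\cL$ and $\cL\otimes L$ become multiplication by their Euler classes. This gives (2).
\end{proof}

We also need a relative version of $D_X$. Consider a diagram
$$X\longrightarrow Y\longleftarrow Z$$
of even $\Ei$-rings with $\T$-action in which $Z$ is discrete. Then $gl_1(Z^{h\T})\to gl_1Z$ is an equivalence, so $\widetilde D_Z$ provides a null homotopy of $D_Z$, and hence of $D_Y$. This defines a lift of $D_X$, natural in the diagram:
\begin{equation}\label{relative}
d(X,Y,Z)\colon ku\longrightarrow\Sigma\fib\big(gl_1(X^{h\T})\to gl_1(Y^{h\T})\big).
\end{equation}

\subsection{Rezk's Logarithm}
For a $K(1)$-local $\Ei$-ring $E$, the Bousfield--Kuhn functor gives a natural map of spectra $\ell\colon gl_1E\to E$.

\begin{prop}[\cite{RezkLog}, Theorem 1.9]\label{rezk}
Let $E$ be a $K(1)$-local $\Ei$-ring with $\pi_0E$ torsion free, and let $\psi$ be its additive power operation. For a finite complex $Y$ and $a\in E^0(Y)^\times$ one has
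$$\ell(a)=\tfrac1p\log\big(a^p/\psi(a)\big).$$
\end{prop}

We apply this to $E=KU_p\otimes\SW(Q)$ with $Q$ perfect. Here $\psi=\varphi$ on $\pi_0E=W(Q)$, since $\varphi$ is the only lift of the Frobenius, and $\psi(\cL)=\cL^p$. Consequently $\ell$ acts on $\pi_{2i}E=W(Q)\beta^i$ by $1-p^{i-1}\varphi$ for $i\geq1$.

\section{The Spectra of Relative Units}

\subsection{Descent for $\TC^-$}
Put
\begin{align*}
\fh_0&=\fib\big(gl_1\TC^-(R)\to gl_1\TC^-(\Pb_0)\big),\\
\fh&=\fib\big(gl_1\TC^-(R_\infty)\to gl_1\TC^-(\Pb)\big).
\end{align*}

\begin{prop}\label{descent}
The map $\fh_0\to\fh^{hG}$ is an equivalence.
\end{prop}
\begin{proof}
We use the generator $u$ for $R$ in all four rings, so that $u$ is $G$-invariant. By Proposition \ref{bms} the nonzero homotopy groups of $\fh$ are $\pi_0\fh=1+W(\m)$ and $\pi_{2i}\fh=W(\m)u^i$ for $i\geq1$. The same holds for $\fh_0$ with $\m_0$ in place of $\m$. By Lemma \ref{acyclic} the homotopy fixed point spectral sequence for $\fh$ is concentrated on the zero line, where it equals $\pi_*\fh_0$.
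\end{proof}

\subsection{The $K(1)$-local Relative Units}
Let $E=KU_p\otimes\SW(P)$ and $\overline E=KU_p\otimes\SW(\Pb)$. These are $K(1)$-local $\Ei$-rings with $G$-action. Put
$$\fg=\fib(gl_1E\to gl_1\overline E),\qquad\fa=\fib(E\to\overline E).$$
The spectrum $\fa$ is $K(1)$-local and even, with $\pi_{2i}\fa=W(\m)(i)$.

\begin{prop}\label{logsequence}
The logarithm induces a $G$-equivariant fiber sequence
$$H(1+\m)\longrightarrow\fg\xrightarrow{\ \ell\ }\tau_{\geq0}\fa.$$
The spectrum $\fa^{hG}$ is even and $K(1)$-local, and there is a fiber sequence
$$H\big((1+\m)^G\big)\longrightarrow\fg^{hG}\longrightarrow\tau_{\geq0}(\fa^{hG}).$$
\end{prop}
\begin{proof}
The spectrum $\fg$ is connective and even, with $\pi_0\fg=1+W(\m)$ and $\pi_{2i}\fg=W(\m)(i)$ for $i\geq1$. By Proposition \ref{rezk} and Lemma \ref{logalg}, the map $\ell$ is bijective in positive degrees. In degree zero it is surjective with kernel $1+\m$. This gives the first sequence. The homotopy groups of $\fa$ and of $H(1+\m)$ are acyclic by Lemma \ref{acyclic}, and the remaining claims follow.
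\end{proof}

Segal \cite{Segal} showed that $\Omega^\infty\Sigma^\infty\CP\to BU$ has a section. Applying the Bousfield--Kuhn functor, we find that
\begin{equation}\label{retract}
L_{K(1)}ku=KU_p\quad\text{is a retract of}\quad L_{K(1)}\Sigma^\infty\CP.
\end{equation}

\begin{theo}\label{vanishing}
We have $[ku,\Sigma\fg^{hG}]=0$.
\end{theo}
\begin{proof}
Use the second sequence of Proposition \ref{logsequence}. The group $H^1(ku;(1+\m)^G)$ vanishes because $ku$ has no cells in dimension one. Since $\pi_{-1}\fa^{hG}=0$ and $ku$ is connective,
$$[ku,\Sigma\tau_{\geq0}(\fa^{hG})]=[ku,\Sigma\fa^{hG}].$$
By (\ref{retract}) this is a summand of $[\Sigma^\infty\CP,\Sigma\fa^{hG}]$, which vanishes because $\fa^{hG}$ is even.
\end{proof}

\subsection{The Group $[ku,\fg^{hG}]$}
This subsection is needed only for Theorem \ref{classification}. We have
$$[\Sigma^\infty_+\CP,\fg]=U,\qquad[\Sigma^\infty_+\CP,\fa]=W(\m)[[1-\cL]].$$
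On completed K-homology, the map $\Sigma^\infty_+\CP\to KU_p$ is the restriction of continuous functions from $\Z_p$ to $\Z_p^\times$ (see \cite{AHR}, Section 9). Let $M$ be an even $K(1)$-local $KU_p$-module with $\pi_0M$ torsion free. Then $[ku,M]$ is the group of $\pi_0M$-valued measures on $\Z_p$ which are supported on $\Z_p^\times$. In terms of power series,
\begin{equation}\label{measures}
[ku,M]=\Big\{h\in\pi_0M[[1-\cL]] : \sum_{\zeta^p=1}h(\zeta\cL)=0\Big\}.
\end{equation}

\begin{lemma}\label{trace}
A series $w\in U$ lies in $U^{coh}$ if and only if $\sum_{\zeta^p=1}\ell(w)(\zeta\cL)=0$.
\end{lemma}
\begin{proof}
By Proposition \ref{rezk} we have $\ell(w)=\frac1p\log\big(w(\cL)^p/(\varphi w)(\cL^p)\big)$. So the sum is $\log(\cN w/\varphi w)$ evaluated at $\cL^p$. The quotient $\cN w/\varphi w$ lies in $U_1$. The logarithm is injective on $U_1$, by the calculation on graded pieces in the proof of Lemma \ref{logalg}.
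\end{proof}

\begin{prop}\label{coherent}
Restriction to $\CP$ identifies $[ku,\fg]$ with $U^{coh}$, which is therefore stable under $G$. The map $[ku,\fg^{hG}]\to(U^{coh})^G$ is surjective.
\end{prop}
\begin{proof}
Proposition \ref{logsequence} and (\ref{retract}) give a diagram with exact rows
$$\xymatrix{
0\ar[r]&(1+\m)^G\ar[r]\ar[d]&[ku,\fg^{hG}]\ar[r]\ar[d]&[ku,\fa^{hG}]\ar[r]\ar[d]&0\\
0\ar[r]&1+\m\ar[r]\ar@{=}[d]&[ku,\fg]\ar[r]\ar[d]&[ku,\fa]\ar[r]\ar[d]&0\\
0\ar[r]&1+\m\ar[r]&U\ar[r]^-{\ell}&W(\m)[[1-\cL]]\ar[r]&0.}$$
The first claim follows from the lower two rows, (\ref{measures}) and Lemma \ref{trace}.

The homotopy groups of $F(\CP,\fa)$ have complete filtrations with graded pieces $W(\m)(i)$, so they are acyclic. By (\ref{retract}) the same holds for $F(ku,\fa)$. Hence $[ku,\fa^{hG}]=[ku,\fa]^G$, and the second claim follows from the upper two rows.
\end{proof}

\section{Constructing Orientations}

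\begin{proof}[Proof of Theorem \ref{main}]
By (\ref{square}) and the naturality of (\ref{charp}) there is a $G$-equivariant commutative diagram of even $\Ei$-rings with $\T$-action
$$\xymatrix{
\cK\ar[r]\ar[d]&HW(\Pb)\ar[d]&HW(\Pb)\ar@{=}[l]\ar@{=}[d]\\
\THH(R_\infty)\ar[r]&\THH(\Pb)&HW(\Pb)\ar[l]\\
\THH(R)\ar[r]\ar[u]&\THH(\Pb_0)\ar[u]&HW(\Pb_0)\ar[l]\ar[u]}$$
in which $G$ acts trivially on the bottom row. Construction (\ref{relative}), applied to the three rows, gives maps
$$d_\cK\colon ku\to\Sigma\fg',\qquad d_\infty\colon ku\to\Sigma\fh,\qquad d_0\colon ku\to\Sigma\fh_0,$$
where $\fg'=\fib\big(gl_1(\cK^{h\T})\to gl_1HW(\Pb)\big)$. As a $G$-equivariant map, $d_\infty$ is the image of both $d_\cK$ and $d_0$.

The map $\cK^{h\T}\to HW(\Pb)$ factors $G$-equivariantly as
$$\cK^{h\T}\longrightarrow\cK\simeq ku_p\otimes\A\longrightarrow ku_p\otimes\SW(\Pb)\longrightarrow HW(\Pb).$$
The functor $gl_1$ depends only on the connective cover. So Proposition \ref{model} identifies the map $gl_1(\cK^{h\T})\to gl_1(ku_p\otimes\SW(\Pb))$ with $gl_1E\to gl_1\overline E$. We obtain equivariant maps
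$$\fib\big(gl_1(\cK^{h\T})\to gl_1\cK\big)\longrightarrow\fg\longrightarrow\fg'.$$
By the naturality of (\ref{rotation}) for $\cK\to HW(\Pb)$, the map $d_\cK$ is the image of $\widetilde D_\cK$. It therefore factors equivariantly through $\Sigma\fg$.

By Theorem \ref{vanishing}, this map $ku\to\Sigma\fg$ has an equivariant null homotopy. Its image is a null homotopy of $d_\infty\colon ku\to\Sigma\fh^{hG}$. By Proposition \ref{descent} the latter comes from a null homotopy of $d_0$. Hence $D_{\THH(R)}$ is null, and Proposition \ref{euler} gives an $\Ei$-map $\MUP\to\TP(R)$.

Since $MU$ is connective, the restriction of this map to $MU$ factors through $\tau_{\geq0}\TP(R)$. The inverse of (\ref{frobenius}) now yields an $\Ei$-map $MU\to\TC^-(R)$.
\end{proof}

It remains to describe the coordinates. The map $ku_p\otimes\SW(P)\to\TP(R_\infty)$ induces a $G$-equivariant map
\begin{equation}\label{embedding}
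W(P)[[1-\cL]]\longrightarrow\TP(R_\infty)^0(\CP).
\end{equation}
By (\ref{bott}) it sends $1-\cL$ to $\mu$ times a coordinate. So it is injective, and it remains injective modulo $p$. Let $q\in W(P)$ be the image of $L\in\pi_0ku_p^{h\T}$, and put
$$x_q=\frac{e(\cL)}{e(\cL\otimes L)}\in\TP(R_\infty)^0(\CP).$$
This is a coordinate, and it satisfies $(1-q\cL)\,x_q=1-\cL$.

\begin{defi}\label{chiy}
A coordinate in $\TP(R)^0(\CP)$ is of $\chi_y$-type if its image over $R_\infty$ lies in $U\cdot x_q$. A coordinate in $\TP(R)^0(\CP)/p$ is of $\chi_y$-type if its image over $R_\infty$ lies in $(1+\m[[1-\cL]])\cdot x_q$.
\end{defi}

\begin{proof}[Proof of Theorem \ref{classification}]
Let $x$ be the coordinate of the map constructed above. The Thom classes of $\cL$ and $\cL\otimes L$ agree after forgetting the circle action. They therefore give a null homotopy of the restriction of $\widetilde D_\cK$ to $\Sigma^\infty_+\CP$. In $\Sigma\fg$, this differs from the null homotopy chosen above by an element of $[\Sigma^\infty_+\CP,\fg]=U$. By Proposition \ref{euler}(2), the coordinate $x$ is of $\chi_y$-type. So is its reduction modulo $p$.

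Now let $\overline x$ be any coordinate of $\chi_y$-type modulo $p$. Then $\overline x\equiv\overline wx$ with $\overline w\in1+\m[[1-\cL]]$. Both coordinates are defined over $R$, and (\ref{embedding}) is injective modulo $p$, so $\overline w$ is $G$-invariant. By Lemma \ref{coleman} it has a unique lift $w\in U^{coh}$, which is $G$-invariant by uniqueness. By Proposition \ref{coherent}, $w$ comes from a map
$$ku\longrightarrow\fg^{hG}\longrightarrow\fh^{hG}\simeq\fh_0\longrightarrow gl_1\TP(R).$$
Acting with it on our orientation gives an $\Ei$-map $\MUP\to\TP(R)$ whose coordinate $wx$ is of $\chi_y$-type and lifts $\overline x$.

For uniqueness, suppose that $x'$ and $wx'$ both come from $\Ei$-maps, with $w\in U_1$. Then $w$ extends to a map $ku\to gl_1F$, where $F=L_{K(1)}\TP(R_\infty)$. The ring $F$ is the $p$-completion of $\TP(R_\infty)[\beta^{-1}]$. It is an even $E$-algebra, and $\pi_0F=W(P[1/\varpi])$ contains $W(P)$. Since $\ell(w)$ extends to a map $ku\to F$, formula (\ref{measures}) and Lemma \ref{trace} give $w\in U^{coh}$. By Lemma \ref{coleman}, $w=1$. As $W(P_0)\to W(P)$ is injective, the two coordinates agree over $R$.
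\end{proof}

\begin{remark}\label{todd}
The denominator $1-q\cL$ cannot be dropped. Suppose that $R\neq0$ and that $G$ acts trivially on $\Pb$, as it does for $R=\Z_p[p^{1/p^\infty}]^\wedge_p$ with $p$ odd. Then no complex orientation of $\TP(R)$, even a homotopy commutative one, has the form $w\cdot e(\cL)$ with $w\in W(P)[[1-\cL]]^\times$. Such a class would be a $G$-invariant complex orientation of $ku_p\otimes\SW(P)$, and would reduce to one of $ku_p\otimes\SW(\Pb)$. Rationally the only invariant orientation of the latter is $-\log(\cL)/\beta$, which is not integral.
\end{remark}

\begin{remark}
We end with the limits of the method. Theorem \ref{classification} concerns coordinates of $\chi_y$-type. It does not describe all $\Ei$-orientations of $\TP(R)$, and it does not assert that such an orientation is determined up to homotopy by its coordinate. Moreover, Lemma \ref{acyclic} uses that $R^\flat$ is perfect. We do not know whether the even Breuil--Kisin ring spectra $\TP(\mathcal{O}_K/\Sph[z])$ of \cite{BMS2} admit $\Ei$-orientations.
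\end{remark}

\end{document}
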